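\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Fuchsian equations with the same monodromy]{Fuchsian equations with the same monodromy:\\ the sharp range of uniqueness and the number of exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

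\begin{abstract}
Chen, Kuo and Lin proved that a generalized Lam\'e equation with the Darboux-Treibich-Verdier potential is determined by its monodromy, even if one index may be raised by $2$. They also found a torus on which this fails for $3$. We study the same question for second order Fuchsian equations on $\CP^1$ with any number $n\geq4$ of singular points and any integer shift $v\neq0$ of the exponent differences. For arbitrary singular points and generic exponents, two equations with the same projective monodromy exist if and only if $\sum|v_i|$ is even and either exceeds $2n-4$, or equals $2n-4$ with some $v_i=0$. For generic singular points we count these pairs by a closed formula in Chebyshev polynomials, valid for all non-integer exponents off finitely many explicit hyperplanes. In particular, on every torus, Lam\'e equations of two different integer indices share a monodromy representation if and only if the indices differ by at least $3$.
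\end{abstract}
\maketitle

\section{Introduction}

Let $\operatorname{Im}\tau>0$, $E_\tau=\C/(\Z+\Z\tau)$ and $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$, and let $\wp$ be the Weierstrass function of $E_\tau$. For $\bn=(n_0,n_1,n_2,n_3)\in\Z_{\geq0}^4$ and $B\in\C$, the generalized Lam\'e equation H$(\bn,B)$ is
\begin{equation}\label{H}
y''(z)=\bigg[\sum_{k=0}^3n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2})+B\bigg]y(z).
\end{equation}
Its solutions are meromorphic in $\C$. The translations by $\omega_1,\omega_2$ act on them by commuting matrices $N_1,N_2\in SL(2,\C)$, and the conjugacy class of $(N_1,N_2)$ is called the \emph{global monodromy data}. Using the Painlev\'e VI equation, Chen, Kuo and Lin proved the following result. Its first part was known for diagonalizable monodromy \cite{LW,CKL2}.

\medskip
\noindent\textbf{Theorem 1.A.} \cite[Theorem 1.3]{CKL3} \emph{Fix $\tau$ and $\bn$. The global monodromy data of H$(\bn,B)$ determines $B$. If $\bn'$ is obtained from $\bn$ by adding $2$ to one entry, then H$(\bn,B)$ and H$(\bn',B')$ never have the same global monodromy data.}
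\medskip

They proved the first assertion also for an equation with two additional apparent singularities; see Remark \ref{rmk-GLE}. On the other hand, they observed that for $\tau=e^{\pi i/3}$ two Lam\'e equations of indices $1$ and $4$ have the same monodromy. This raises the question: \emph{For which shifts of the exponents is the Riemann-Hilbert correspondence one-to-one, and how many exceptions are there when it is not?}

Under $\wp$, equation (\ref{H}) becomes a Fuchsian equation on $\CP^1$ with four singular points. We study the question for any number $n\geq4$ of singular points. Fix distinct $x_1,\dots,x_n\in\C$ and write $z_i=z-x_i$. For $\theta\in(\C\setminus\Z)^n$, let $\cE(\theta)$ be the set of rational functions $u$ with poles only at the $x_i$ and
\begin{equation}\label{u}
u=\frac{\theta_i^2-1}{4z_i^2}+O(z_i^{-1})\ \text{ at }x_i,\qquad u=O(z^{-4})\ \text{ at }\infty.
\end{equation}
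This is an affine space of dimension $n-3$. The equation $y''=uy$ has local exponents $\frac{1\pm\theta_i}{2}$ at $x_i$. We denote its monodromy matrices by $M_1,\dots,M_n$, so that $M_1\cdots M_n=I_2$.

\begin{definition}
Let $v\in\Z^n$. A pair $(u,\tilde u)\in\cE(\theta)\times\cE(\theta+v)$ is a coincidence of type $v$ if, in suitable bases of solutions, $\tilde M_i=(-1)^{v_i}M_i$ for all $i$.
\end{definition}

The eigenvalues of $M_i$ are $-e^{\pm\pi i\theta_i}$. Hence any two such equations with the same projective monodromy form a coincidence, once the signs of their exponent differences are suitably chosen. The relation $M_1\cdots M_n=I_2$ forces $\sum v_i$ to be even, and we may replace $(\theta_i,v_i)$ by $(-\theta_i,-v_i)$. So we assume $v_i\geq0$ and use the notations
\[
2\ell=\sum_{i=1}^nv_i,\qquad m=\ell-n+2,\qquad d=n-3,
\]
where $\ell$ is an integer. The first theorem gives the exact range of uniqueness.

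\begin{theorem}\label{thm1}
Fix any distinct $x_1,\dots,x_n$. Then the following hold.
\begin{itemize}
\item[(1)] A coincidence of type $0$ has $u=\tilde u$. If $0<\sum v_i<2n-4$, there is no coincidence of type $v$.
\item[(2)] If $\sum v_i=2n-4$ and all $v_i\neq0$, there is no coincidence of type $v$ unless $\sum\theta_i=2-n$.
\item[(3)] For every other $v$ with even sum, coincidences of type $v$ exist for all $\theta\in(\C\setminus\Z)^n$ outside a proper algebraic subset.
\end{itemize}
\end{theorem}

The main result counts the coincidences. Let $T_k$ be the Chebyshev polynomial, $T_k(\cos\alpha)=\cos k\alpha$, and let
\[
F_k(X)=\sum_{0\leq j<k/2}\binom{k-1-j}{j}X^j,\qquad F_0=0.
\]
Put $\delta(v)=1$ if all $v_i$ are even and $\delta(v)=0$ otherwise. Writing $[X^k]$ for the coefficient of $X^k$, we define for $v\neq0$
\begin{equation}\label{N}
\begin{split}
N(v)={}&\frac1{2^{d}}[X^d]\bigg(\frac{\prod_iT_{v_i}(\sqrt{1+X})}{1+X}-\delta(v)X(1+X)^{\ell-1}(1-X)^{d-\ell}\bigg)\\
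&-\frac12[X^m]\prod_iF_{v_i}(X).
\end{split}
\end{equation}
Each of the following conditions excludes finitely many hyperplanes.
\begin{itemize}
\item[(R)] No $\varepsilon\in\{\pm1\}^n$ satisfies both $\varepsilon\cdot\theta\in2-n-2\Z_{\geq0}$ and $\varepsilon\cdot(\theta+v)\geq n-2$.
\item[(E)] $\sum_i\big((\theta_i+v_i)^2-\theta_i^2\big)/r_i\neq0$ for all integers $r_i\geq1$ with $\sum r_i\leq2n-4$.
\end{itemize}

\begin{theorem}\label{thm2}
Let $v\neq0$. There is a dense Zariski open set $\cU$ of configurations $x=(x_1,\dots,x_n)$, containing all configurations if $n=4$, with the following property. If $x\in\cU$ and $\theta\in(\C\setminus\Z)^n$ satisfies (R) and (E), then there are exactly $N(v)$ coincidences of type $v$, counted with multiplicity. For generic $x$ and $\theta$ all multiplicities are $1$.
\end{theorem}

The multiplicity is that of the algebraic system (\ref{Z}) below. For example, $N(2,2,2,2,2)=6$, $N(4,1,1,1,1)=3$ and $N(8,0,0,0,0)=31$.

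We return to (\ref{H}). Consider the four sign vectors
\begin{gather*}
\varepsilon^0=(1,1,1,1),\qquad\varepsilon^1=(1,1,-1,-1),\\
\varepsilon^2=(1,-1,1,-1),\qquad\varepsilon^3=(1,-1,-1,1),
\end{gather*}
and define $\mu(\bn)\in\Z_{\geq0}^4$ by
\begin{equation}\label{mu}
\mu_j(\bn)=\tfrac12|\varepsilon^j\cdot\theta|,\qquad\text{where }\theta_k=(-1)^{n_k}(n_k+\tfrac12).
\end{equation}

\begin{theorem}\label{thm3}
Suppose $\sum n_k(n_k+1)\neq\sum n_k'(n_k'+1)$. Then for every $\tau$, the number of pairs $(B,B')$ such that H$(\bn,B)$ and H$(\bn',B')$ have the same global monodromy data is, with multiplicity,
\[
\tfrac14\|\mu(\bn)-\mu(\bn')\|^2-1,
\]
where $\|\cdot\|$ is the Euclidean norm. The Riemann-Hilbert correspondence is one-to-one on the union of the two families if and only if $\|\mu(\bn)-\mu(\bn')\|=2$. For Lam\'e equations whose indices differ by $k\geq1$, the number is $\frac{k^2}4-1$ if $k$ is even and $\frac{k^2-1}{4}$ if $k$ is odd.
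\end{theorem}

\begin{remark}
Adding $2$ to one $n_k$ changes each $\mu_j$ by $\pm1$, so Theorem \ref{thm3} contains Theorem 1.A. It also shows that the example of \cite{CKL3} does not depend on the special torus: the indices $1$ and $4$ give two coincidences, with multiplicity, for every $\tau$.
\end{remark}

\begin{remark}
For $n=4$, formula (\ref{N}) gives $\frac14\sum v_i^2-1$ if all $v_i$ have the same parity, and $\frac14\sum v_i^2-\frac12$ otherwise. These expressions are not new. They are the intersection numbers of exceptional curves on the rational surface of Treibich and Verdier; see \cite{TV} and \cite[Section 2]{Treibich}, where spectral curves are labelled by a vector $\mu$ called their type. The main content of this paper is the case $n\geq5$, where the two families have dimension $n-3$ and the theory of surfaces does not apply.

Theorem \ref{thm1}-(1) follows from the classical determinant argument for Poincar\'e's theorem that a projective structure on a given compact Riemann surface is determined by its monodromy; cf. \cite{LM}. Equations with apparent singularities that share their monodromy with a hypergeometric or a Lam\'e equation were studied in \cite{ET} and \cite{KLW,KL} respectively.
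\end{remark}

\begin{remark}
Condition (E) cannot be dropped from Theorem \ref{thm2}; see Remark \ref{rmk-E}. We do not determine the number of coincidences on the excluded hyperplanes or for $x\notin\cU$. The hypothesis of Theorem \ref{thm3} is exactly (E).
\end{remark}

The paper is organized as follows. In Section \ref{sec-pre} we describe coincidences by first order differential operators and insert a parameter $\hbar$. In Section \ref{sec-def} we show that their number does not change as $\hbar\to0$, where the problem becomes a polynomial Pell equation. Its solutions are counted in Section \ref{sec-zero}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec-proof}, and Theorem \ref{thm3} in Section \ref{sec-app}.

\section{Preliminaries}\label{sec-pre}

Put $\Pi=\prod z_i$ and $V=\prod z_i^{v_i}$. A polynomial of degree at most $k$ is regarded as a binary form of degree $k$, so it may have zeros at $\infty$.

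\subsection{The intertwining operator}
Let $(\theta,\hbar)\in\C^{n+1}$ satisfy
\begin{equation}\label{nonres}
\theta_i+j\hbar\neq0\quad\text{for all $i$ and }0\leq j\leq v_i,
\end{equation}
and define $\cE(\theta,\hbar)$ by (\ref{u}) with $\theta_i^2-\hbar^2$ in place of $\theta_i^2-1$. For $u\in\cE(\theta,\hbar)$ and $v_i\geq1$, there is a unique
\[
P_i=\frac{\theta_i+\hbar}{2z_i}+\sum_{j=0}^{v_i-2}p_jz_i^j\quad\text{with}\quad\hbar P_i'+P_i^2-u=O(z_i^{v_i-2}),
\]
because $p_j$ enters the recursion with the factor $\theta_i+(j+1)\hbar$. For polynomials $a,b$ with $\deg a\leq m$ and $\deg b\leq\ell$ (so $a=0$ if $m<0$), set
\[
\Phi=\frac{a\Pi}{\sqrt V},\qquad\Psi=\frac b{\sqrt V},\qquad\Xi=\Psi-\frac\hbar2\Phi'.
\]
Let $Z_v(\theta,\hbar)$ be the scheme of those $(u,[a:b])$ for which
\begin{equation}\label{Z}
G_i:=\Phi P_i+\Xi=O(z_i^{v_i/2})\quad\text{whenever }v_i\geq1.
\end{equation}
A priori $G_i=O(z_i^{-v_i/2})$, so (\ref{Z}) consists of $2\ell$ equations, linear in $(a,b)$. For $m\geq0$ the space of all $(u,[a:b])$ also has dimension $d+m+\ell+1=2\ell$. If $v_i\geq1$ and $a(x_i)\neq0$, the first equation at $x_i$ says
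\begin{equation}\label{res}
\Psi/\Phi=-\tfrac14(2\theta_i+\hbar v_i)z_i^{-1}+O(1).
\end{equation}
Define the rational function
\begin{equation}\label{Delta}
\begin{split}
\Delta&=\Xi(\Xi+\hbar\Phi')-\Phi(u\Phi+\hbar\Xi')\\
&=\Psi^2-u\Phi^2-\hbar\Phi\Psi'+\hbar^2(\tfrac12\Phi\Phi''-\tfrac14\Phi'^2).
\end{split}
\end{equation}
For any function $P$ and $G=\Phi P+\Xi$, direct computation gives
\begin{align}
\Delta&=G(G-2\Phi P+\hbar\Phi')-\hbar\Phi G'+\Phi^2(\hbar P'+P^2-u),\label{DG}\\
\Delta'&=2\Xi\Psi'-\Phi(2u\Phi'+u'\Phi+\hbar\Xi'').\label{Dprime}
\end{align}
Under M\"obius changes of $z$ we treat $\Phi$ as a vector field, $\Psi$ as a function and $u$ as a quadratic differential. Then all three are holomorphic at $\infty$ and $\Delta$ is a function. So $\infty$ can be treated like any other point different from the $x_i$.

\begin{lemma}\label{lem-g}
Let $v\neq0$ and $(u,[a:b])\in Z_v(\theta,\hbar)$. Then $a\neq0$ and $\Delta$ is constant. If $\Delta\neq0$, then $a(x_i)\neq0$ whenever $v_i\geq1$, the quadratic differential $g=2\Psi'/\Phi$ is holomorphic off the $x_i$, and
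\begin{gather}
g=\kappa_iz_i^{-2}+O(z_i^{-1}),\qquad\kappa_i:=\tfrac14v_i(2\theta_i+\hbar v_i),\label{kappa}\\
g\,\Xi=2u\Phi'+u'\Phi+\hbar\Xi''.\label{gXi}
\end{gather}
\end{lemma}

\begin{proof}
If $a=0$, then (\ref{Z}) gives $V\mid b$, so $b=0$. Hence $a\neq0$. The function $\Delta$ is bounded at $x_i$, by (\ref{DG}) with $P=P_i$ if $v_i\geq1$ and by (\ref{Delta}) if $v_i=0$. So it is constant, and (\ref{Dprime}) gives (\ref{gXi}).

Let $\Delta\neq0$. At a zero of $\Phi$ other than the $x_i$ we have $\Xi\neq0$ by (\ref{Delta}), so $g$ is holomorphic there by (\ref{gXi}). If $v_i\geq1$ and $a(x_i)=0$, every term of (\ref{DG}) vanishes at $x_i$, which is impossible. So (\ref{res}) holds and yields (\ref{kappa}). Let $v_i=0$. If $\Phi$ has a simple zero at $x_i$, then $g=O(z_i^{-1})$. Otherwise $\Xi(x_i)^2=\Delta\neq0$, and (\ref{gXi}) gives the same bound.
\end{proof}

In the next lemma, an \emph{intertwiner} is a linear map $T$ from the solutions of $y''=uy$ to those of $y''=\tilde uy$ with $\tilde M_iT=(-1)^{v_i}TM_i$ for all $i$.

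\begin{lemma}\label{lem-T}
Let $\hbar=1$ and $\theta\in(\C\setminus\Z)^n$.
\begin{itemize}
\item[(1)] A nonzero intertwiner for $(u,\tilde u)\in\cE(\theta)\times\cE(\theta+v)$ has the form $Ty=\Phi y'+\Xi y$ with $(u,[a:b])\in Z_v(\theta,1)$. It is invertible if and only if $\Delta\neq0$. If $v=0$, then $T$ is a constant and $u=\tilde u$.
\item[(2)] If $v\neq0$, a point of $Z_v(\theta,1)$ with $\Delta\neq0$ gives the coincidence $(u,u+g)$.
\item[(3)] If $v\neq0$ and (R) holds, then $\Delta\neq0$ on $Z_v(\theta,1)$, and the points of $Z_v(\theta,1)$ correspond bijectively to the coincidences of type $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take solutions with $y_1y_2'-y_1'y_2=1$ and put $\tilde y_j=Ty_j$. Then $Ty=\Phi y'+\Xi y$ with
\[
\Phi=y_1\tilde y_2-y_2\tilde y_1,\qquad\Xi=\tilde y_1y_2'-\tilde y_2y_1'.
\]
The vector field $\Phi$ and the function $\Psi=\Xi+\frac12\Phi'$ do not depend on the basis. They are holomorphic off the $x_i$ and are multiplied by $(-1)^{v_i}$ around $x_i$. As $M_i$ has distinct eigenvalues, $T$ sends the Frobenius solution $y_\pm$ of exponent $\frac{1\pm\theta_i}2$ to a multiple of the one of exponent $\frac{1\pm(\theta_i+v_i)}2$. Hence $\Phi=O(z_i^{1-v_i/2})$ and $\Psi=O(z_i^{-v_i/2})$, so they come from polynomials $a,b$ of the required degrees. Since $y_+'/y_+=P_i+O(z_i^{v_i-1})$ and $Ty_+/y_+=O(z_i^{v_i/2})$, we get (\ref{Z}). By (\ref{Delta}), $\Delta$ is the Wronskian of $Ty_1,Ty_2$. If $v=0$, then $a=0$ and $b$ is constant.

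(2) By (\ref{gXi}), $Ty=\Phi y'+\Xi y$ satisfies
\[
(Ty)''=(u\Phi+2\Psi')y'+(u\Xi+2u\Phi'+u'\Phi+\Xi'')y=(u+g)Ty.
\]
By (\ref{kappa}), $u+g\in\cE(\theta+v)$. Thus $T$ is an invertible intertwiner.

(3) Suppose $\Delta=0$. Then $y\mapsto\Phi y'+\Xi y$ has rank one on the solutions. Its kernel is spanned by a common eigenfunction $y_0$ of the $M_i$, with exponents $\frac{1+\varepsilon_i\theta_i}2$ for some signs $\varepsilon_i$. As a $(-\frac12)$-differential, $y_0$ has $\frac12(2-n-\varepsilon\cdot\theta)$ zeros off the $x_i$, all simple. Since $\Phi y_0'=-\Xi y_0$, they are zeros of $a$. If $\varepsilon_i=-1$ and $v_i\geq1$, then $G_i=\Phi(P_i-y_0'/y_0)=\Phi\,(\theta_iz_i^{-1}+O(1))$, so $z_i^{v_i}\mid a$. Therefore
\[
\tfrac12(2-n-\varepsilon\cdot\theta)+\sum_{\varepsilon_i=-1}v_i\leq m.
\]
This means $\varepsilon\cdot(\theta+v)\geq n-2$, contrary to (R).

For fixed $u$, the solutions $(a,b)$ of (\ref{Z}) form a vector space on which the quadratic form $\Delta$ has no nontrivial zero. Such a space has dimension at most one. Together with (1) and (2), this gives the bijection.
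\end{proof}

\subsection{The Pell equation}
For $\hbar=0$ and $u=Q/\Pi^2$, (\ref{Delta}) becomes
\begin{equation}\label{Pell}
b^2-Qa^2=\Delta V,\qquad\deg Q\leq2n-4.
\end{equation}
This is a variant of the Pell-Abel equation (cf. \cite{BG}), and as usual we study it through the branched covering $R=\Psi^2/\Delta$. Let $L$ be the $d$-dimensional space of those $Q$ that are divisible by $\Pi$. A nonzero $Q\in L$ is not a square, because $\deg\Pi^2>2n-4$.

\begin{lemma}\label{lem-local}
Let $u$, $z^{k/2}\Phi\neq0$ and $z^{k/2}\Psi$ be meromorphic germs at $0$, where $k\in\Z$. Suppose $\Psi^2-u\Phi^2$ is a nonzero constant, and put $g=2\Psi'/\Phi$. If $u,\Phi,\Psi$ are holomorphic, so is $g$. If $u=O(z^{-1})$, then $g=O(z^{-1})$.
\end{lemma}

\begin{proof}
Differentiation gives $g\Psi=2u\Phi'+u'\Phi$. In the first case $\Phi$ and $\Psi$ do not both vanish at $0$. In the second case either $g=0$, or
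\[
g^2=2(\Psi'/\Psi)(2u\Phi'/\Phi+u')=O(z^{-3}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-U}
There is a dense Zariski open set $\cU$ of configurations such that for $x\in\cU$, every solution of (\ref{Pell}) with $Q\in L\setminus\{0\}$, $\Delta\in\C$ and $(a,b)\neq0$ has $\Delta\neq0$ and $ab=0$. If $n=4$, we can take all configurations.
\end{lemma}

\begin{proof}
Since $Q$ is not a square, $\Delta\neq0$. Suppose $ab\neq0$. For the same reason $R=\Psi^2/\Delta=1+u\Phi^2/\Delta$ is not constant, and it has degree at most $2\ell$. By Lemma \ref{lem-local}, $g\Pi$ is a nonzero form of degree $n-4$.

Let $p\in\CP^1$ with $R(p)\notin\{0,1,\infty\}$. If $p$ is a critical point of $R$ other than the $x_i$, then $g(p)=0$, because $R'=\Phi\Psi g/\Delta$. If $p=x_i$, then $\ord_p\Psi=0$, so $\ord_p\Phi$ is an integer. It equals $-\frac12\ord_pu\leq\frac12$, so $g=2\Psi'/\Phi$ is holomorphic at $p$. In both cases $p$ is a zero of $g\Pi$.

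Thus the critical values of $R$ and the values $R(x_i)$ lie in a set consisting of $0,1,\infty$ and at most $n-4$ other points. There are finitely many coverings of bounded degree with a given branch set. So, modulo M\"obius maps, such configurations form a constructible set of dimension at most $n-4<n-3$. Let $\cU$ be the complement of its closure.

If $n=4$, then $\eta^2=Q$ is an elliptic curve. On it $b\pm a\eta$ vanish only at the ramification points, and to the same order. So their quotient is constant and $ab=0$.
\end{proof}

\begin{lemma}\label{lem-psi}
Let $Q\in L\setminus\{0\}$, $q=Q/\Pi^2$ and $r_i=\ord_{x_i}Q$. A meromorphic germ $\psi$ at $x_i$ satisfies
\begin{equation}\label{psi}
2\psi'-(q'/q)\psi=\lambda_iz_i^{-2}+O(z_i^{-1})
\end{equation}
if and only if $\psi=-(\lambda_i/r_i)z_i^{-1}+O(1)$. Suppose a rational form $\psi\,dz$ is holomorphic off the $x_i$ and satisfies (\ref{psi}) for all $i$ with $\lambda_i=\lambda c_i$, where $\sum c_i/r_i\neq0$. Then $\lambda=0$ and $\psi=0$.
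\end{lemma}

\begin{proof}
If $\psi=cz_i^\sigma+\cdots$, the left side of (\ref{psi}) is $(2\sigma+2-r_i)cz_i^{\sigma-1}+\cdots$, and $2\sigma+2-r_i\neq0$ for $\sigma\leq-1$. This proves the first assertion. The residue theorem then gives $\lambda=0$, so $\psi\,dz$ is holomorphic on $\CP^1$ and vanishes.
\end{proof}

\subsection{Intersection numbers}
We use two standard results.

\medskip
\noindent\textbf{Theorem 2.A.} \cite[\S12.3]{AGV} \emph{Give positive weights to the coordinates of $\C^k$. Suppose each component of a holomorphic germ $(\C^k,0)\to(\C^k,0)$ is a quasi-homogeneous polynomial plus terms of higher weight, and these $k$ polynomials have no common zero except $0$. Then the multiplicity of the germ is the product of their weighted degrees divided by the product of the weights.}

\medskip
\noindent\textbf{Theorem 2.B.} \cite[Chapters 6, 14, 19]{Fulton} \emph{Consider a holomorphic section of a vector bundle of rank $k$ on a complex manifold. If its zero scheme has codimension $k$, the pull-back of the Thom class is dual to the cycle of this scheme. If the manifold has dimension $k$, the pull-back assigns a contribution to each compact connected component of the zero set, and on a compact manifold these add up to the top Chern number. An isolated zero contributes its multiplicity. A smooth component along which the normal derivative of the section is injective contributes the top Chern number of the cokernel.}

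\section{Deformation to the Pell equation}\label{sec-def}

In this section $v\neq0$, $m\geq0$, and $x$ satisfies the conclusion of Lemma \ref{lem-U}. Let $\cP\subset\C^{n+1}$ be the set of $(\theta,\hbar)$ satisfying (\ref{nonres}) and
\[
\sum\kappa_i/r_i\neq0\quad\text{for all integers $r_i\geq1$ with }\sum r_i\leq2n-4.
\]
For $\hbar=1$ the last condition is (E). Note that for $t\neq0$ the substitution
\begin{equation}\label{scale}
(\theta,\hbar,u,\Phi,\Psi,g)\mapsto(t\theta,t\hbar,t^2u,\Phi/t,\Psi,tg)
\end{equation}
preserves all our equations.

\begin{proposition}\label{prop-proper}
The family $Z_v(\theta,\hbar)$ is proper over $\cP$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of solutions along which $(\theta,\hbar)$ converges in $\cP$ and $u\to\infty$. We omit the index and pass to subsequences freely. Let $\kappa_i^0$ be the limit of $\kappa_i$; these numbers are not all zero.

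Choose $t\to0$ with $t^2u\to q\neq0$. Then $q=Q/\Pi^2$ with $Q\in L$. Apply (\ref{scale}) and normalize $(a,b)$ to have norm one. Now $\hbar\to0$, $u\to q$, and by (\ref{Delta}) the limit of $(a,b)$ solves (\ref{Pell}). By Lemma \ref{lem-U}, $\Delta$ has a nonzero limit, and either $\Psi\to0$ or $\Phi\to0$. By Lemma \ref{lem-g}, $g$ lies in the finite-dimensional space of quadratic differentials with at most double poles at the $x_i$, and its coefficient of $z_i^{-2}$ is $t(\kappa_i^0+o(1))$. In particular $g\neq0$, and so $\Psi\neq0$.

\textbf{Case 1.} $\Psi\to0$ and $\Phi\to\Phi_0$, where $q\Phi_0^2$ is a nonzero constant.

Choose scalars $c$ with $\Psi/c\to\Psi_0\neq0$. Then $g/c\to g_0=2\Psi_0'/\Phi_0$. Put $\psi=\Psi_0/\Phi_0$, and note that $\Phi_0$ has no zeros off the $x_i$.

\textbf{Case 2.} $\Phi\to0$ and $\Psi$ tends to a nonzero constant $\Psi_0$.

Choose scalars $c$ with $\Phi/c\to\Phi_0\neq0$. Since $\Psi'=\frac12g\Phi$, (\ref{gXi}) reads
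\[
g\,\Xi-\tfrac\hbar2(g\Phi)'=2u\Phi'+u'\Phi-\tfrac{\hbar^2}2\Phi'''.
\]
Restrict this to a small disc. The left side is a linear map of $g$, defined on a finite-dimensional space, and it tends to multiplication by $\Psi_0$. Hence $g/c\to g_0=(2q\Phi_0'+q'\Phi_0)/\Psi_0$. Put $\psi=q\Phi_0/\Psi_0$.

In both cases $\psi\,dz$ is a nonzero rational form, holomorphic off the $x_i$, and $g_0=2\psi'-(q'/q)\psi$. Since $g/c$ converges, $t/c$ has a finite limit $\lambda$, and $g_0=\lambda\kappa_i^0z_i^{-2}+O(z_i^{-1})$. This contradicts Lemma \ref{lem-psi}.
\end{proof}

Let $\cP_0\subset\cP$ be the set of parameters for which $\Delta\neq0$ at every point of $Z_v(\theta,\hbar)$.

\begin{proposition}\label{prop-flat}
The set $\cP_0$ is Zariski open. It contains $(\theta,0)$ for generic $\theta$, and $(\theta,1)$ for all $\theta\in(\C\setminus\Z)^n$ satisfying (R) and (E). Over $\cP_0$ the family $Z_v$ is finite and flat. In particular its fibres have a constant length, which we denote by $N^*(v)$.
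\end{proposition}

\begin{proof}
Openness follows from properness. If $\hbar=0$ and $\Delta=0$, then $u\,dz^2$ is the square of a rational form with residues $\pm\theta_i/2$, so $\sum\pm\theta_i=0$. The assertion for $\hbar=1$ is Lemma \ref{lem-T}-(3).

A fibre is compact, so its image in the affine space $\cE(\theta,\hbar)$ is finite. Over $\cP_0$ each $u$ carries at most one $[a:b]$, as in Lemma \ref{lem-T}-(3). So the family is finite over $\cP_0$. It is flat because it is cut out by $2\ell$ equations in relative dimension $2\ell$. Finally, $\cP_0$ is connected.
\end{proof}

\section{The special case $\hbar=0$}\label{sec-zero}

The purpose of this section is to prove the following result.

\begin{theorem}\label{thm-count}
Under the assumptions of Section \ref{sec-def}, $N^*(v)=N(v)$.
\end{theorem}

Fix a generic $\theta$. For $p\in\Z^n$ with $0\leq p_i\leq v_i$, write
\[
\binom vp=\prod_i\binom{v_i}{p_i},\qquad w(p)=(|v_1-2p_1|,\dots,|v_n-2p_n|).
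\]
The conclusion of Lemma \ref{lem-U} for $v$ implies the same for each $w=w(p)$, as one sees by multiplying $a,b$ by $\prod z_i^{(v_i-w_i)/2}$. We write $\ell_w,m_w$ for the integers $\ell,m$ attached to $w$, and put $N^*(w)=0$ if $m_w<0$. This agrees with Lemma \ref{lem-g} when $w\neq0$.

\subsection{A compactification}
Choose a generic $Q_0\in\Pi^2\cE(\theta,0)$ and a generic basis $Q_1,\dots,Q_d$ of $L$. For $[t:\gamma_1:\dots:\gamma_d]\in\CP^d$ put
\[
Q=t^2Q_0+\sum_{l=1}^d\gamma_l^2Q_l,\qquad u=Q/\Pi^2.
\]
Since $\sum\pm\theta_i\neq0$, $Q$ is never a square. Let $\cX$ be the bundle of lines in $\cO^{\ell+1}\oplus\cO(-1)^{m+1}$ over $\CP^d$, with fibre coordinates $[b:a]$. It has dimension $2\ell$. The system
\begin{equation}\label{S}
b^2-Qa^2\equiv0\pmod V
\end{equation}
is equivalent to (\ref{Pell}), necessarily with $\Delta\neq0$. It is given by a section of $\cO_{\cX}(2)^{\oplus2\ell}$, whose top Chern number is
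\begin{equation}\label{total}
4^\ell[X^d](1-X)^{-m-1}=4^\ell\binom{\ell-1}d.
\end{equation}
By Lemma \ref{lem-U}, the zeros are of three kinds:
\[
\text{(I) }t\neq0,\ a\neq0;\qquad\text{(II) }t=0,\ b=0;\qquad\text{(III) }a=0.
\]

\begin{lemma}\label{lem-I}
The zeros of kind (I) are finite in number, and they contribute $2^d\sum_p\binom vpN^*(w(p))$.
\end{lemma}

\begin{proof}
Near $x_i$ put $f_\pm=b\pm a\sqrt Q$, where $\sqrt Q(x_i)=\frac12t\theta_i\Pi'(x_i)$. At a zero of kind (I), $f_+$ and $f_-$ have orders $v_i-p_i$ and $p_i$ at $x_i$ for some $p$. Consider the system
\begin{equation}\label{fpm}
f_+\equiv0\pmod{z_i^{v_i-p_i}},\qquad f_-\equiv0\pmod{z_i^{p_i}},\qquad1\leq i\leq n.
\end{equation}
It says that $\prod z_i^{\min(p_i,v_i-p_i)}$ divides $a$ and $b$, and that the quotients define a point of $Z_{w(p)}(\theta',0)$, where $\theta_i'=\pm\theta_i$. Since $a\neq0$, we have $m_{w(p)}\geq0$. So (\ref{fpm}) has $N^*(w(p))$ solutions with multiplicity. Each has $2^d$ unramified preimages in $\cX$, by the generic choice of the $Q_l$.

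To compare multiplicities, replace the factor $z_i^{v_i}$ of $V$ by a polynomial with $v_i$ distinct roots close to $x_i$. Near the given zero, $f_+$ and $f_-$ have exactly $v_i-p_i$ and $p_i$ zeros close to $x_i$. So the perturbed system (\ref{S}) splits into $\binom vp$ disjoint systems, according to the roots at which $f_-$ vanishes. Each is a small perturbation of (\ref{fpm}). Hence the multiplicity for (\ref{S}) is $\binom vp$ times the multiplicity for (\ref{fpm}).
\end{proof}

\subsection{The zeros with $b=0$}
Put $K(w)=[X^{m_w}]\prod_iF_{w_i}(X)$.

\begin{lemma}\label{lem-II}
The zeros of kind (II) are finite in number, and they contribute $2^{d-1}\sum_p\binom vpK(w(p))$.
\end{lemma}

\begin{proof}
At such a zero $Qa^2=-\Delta V$. So, up to scalars,
\[
Q=\prod z_i^{r_i},\quad a=\prod z_i^{j_i},\qquad v_i=r_i+2j_i,\quad r_i\geq1,\quad\sum r_i=2n-4.
\]
Each such $Q$ has $2^{d-1}$ preimages in $\CP^d$, and all $\gamma_l\neq0$ there.

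\textbf{Step 1.} We choose local coordinates and weights.

Normalize $Q$ and $a$ to be monic. Factor them as $\prod Q^{(i)}$ and $\prod a^{(i)}$, with $Q^{(i)}$, $a^{(i)}$ monic and close to $z_i^{r_i}$, $z_i^{j_i}$. The constant term of $Q^{(i)}$ is $t^2\theta_i^2$ times a unit. As coordinates we take $t$, the other non-leading coefficients of the $Q^{(i)}$ and $a^{(i)}$, and $b$.

We allow $\deg b\leq\ell+1$ and add the equation that the coefficient of $z^{\ell+1}$ vanishes. Since $\sum(j_i+1)=\ell+2$, the Taylor polynomials $b^{(i)}=\sum_{l\leq j_i}b_{il}z_i^l$ of $b$ are then coordinates for $b$. The added equation is linear in them. By the partial fraction expansion of $b/\prod z_i^{j_i+1}$, each $b_{ij_i}$ occurs in it with a nonzero coefficient. The other equations are
\[
Q^{(i)}(a^{(i)})^2\equiv e_ib^2\pmod{z_i^{v_i}},
\]
where $e_i$ is a unit; let $e_i^0$ be its value at the given zero and $z=x_i$.

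Give $t$ the weight $1$ and $z_i$ the weight $2/r_i$. Weight the coefficients so that $Q^{(i)}$, $a^{(i)}$, $b^{(i)}$ are homogeneous of the weights of $z_i^{r_i}$, $z_i^{j_i}$, $z_i^{v_i/2}$. Then $b_{il}$ has weight at least $1$, with equality only for $l=j_i$. Hence $b-b^{(i)}$ has weight at least $1+2(j_i+1)/r_i>v_i/r_i$. So the leading parts of the equations are
\begin{equation}\label{lead}
Q^{(i)}(a^{(i)})^2-e_i^0(b^{(i)})^2=z_i^{v_i},\qquad\sum c_ib_{ij_i}=0,
\end{equation}
where now $Q^{(i)}(x_i)=c_i't^2\theta_i^2$. The constants $e_i^0,c_i,c_i'$ are nonzero and do not depend on $\theta$.

\textbf{Step 2.} We show that (\ref{lead}) has only the trivial solution.

Drop the index $i$ and absorb $e_i^0$ into $b$, so that $b^2-Qa^2=-z^v$. Apply Lemma \ref{lem-local} to $\Phi=z^{1-v/2}a$, $\Psi=z^{-v/2}b$ and $u=Q/z^2$. The function $z^2g=(2zb'-vb)/a$ is holomorphic on $\C\setminus\{0\}$ and tends to $-rb_j$ at $\infty$.

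If $t\neq0$, then $a$ and $b$ have the same order $p\leq j$ at $0$, and $z^2g$ takes the value $\pm(v-2p)\sqrt{Q(0)}$ there. So $z^2g$ is constant and $b_j=\pm(v-2p)\sqrt{Q(0)}/r$. The last equation in (\ref{lead}) becomes one of finitely many nontrivial linear relations among the $\theta_i$, which is impossible for generic $\theta$.

So $t=0$. Then $z^2g$ vanishes at $0$, hence identically. As $\deg b<v/2$, this gives $b=0$, and then $Q=z^r$ and $a=z^j$.

\textbf{Step 3.} We sum the multiplicities.

By Theorem 2.A, the multiplicity of the zero is the product over $i$ of
\begin{equation}\label{mult}
\frac{v!}{j!\,(r-1)!\,(\frac r2)_{j+1}}=\frac{2\cdot4^j(\frac{r+1}2)_j}{j!}=2[y^{2j}](1-4y^2)^{-\frac{r+1}2},
\end{equation}
where $(v,r,j)=(v_i,r_i,j_i)$ and $(\cdot)_j$ is the rising factorial. Define $\nu(w,r)$ by $(z^{-1}-z)^{-r}=\sum_w\nu(w,r)z^w$. Then $\nu(w,r)=\binom{w-1-j}j$ if $w=r+2j$ with $j\in\Z_{\geq0}$, and $\nu(w,r)=0$ otherwise. Consequently
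\[
K(w)=\sum_{r_i\geq1,\ \sum r_i=2n-4}\ \prod_i\nu(w_i,r_i).
\]
For $y=(z+z^{-1})^{-1}$ we have $z^{-1}-z=\sqrt{1-4y^2}/y$ and $dy/y=\sqrt{1-4y^2}\,dz/z$. So (\ref{mult}) equals
\[
2\operatorname{Res}_{z=0}(z+z^{-1})^v(z^{-1}-z)^{-r}\frac{dz}z=\sum_{p=0}^v\binom vp\nu(|v-2p|,r).
\]
The right side vanishes unless $v-r\in2\Z_{\geq0}$. Multiplying over $i$ and summing over all $(r_i)$ proves the lemma.
\end{proof}

\subsection{The zeros with $a=0$}
Put $E(0)=(-1)^d$ and
\[
E(w)=\delta(w)[X^{d-1}](1+X)^{\ell_w-1}(1-X)^{d-\ell_w}\quad\text{for }w\neq0.
\]

\begin{lemma}\label{lem-III}
The zeros of kind (III) contribute $\sum_p\binom vpE(w(p))$.
\end{lemma}

These zeros exist only if all $v_i=2k_i$ are even, which we now assume. They form the connected component $\cY=\{a=0,\ b=\sqrt V\}\cong\CP^d$ of the zero set. It is not reduced, so we will split (\ref{S}) near $\cY$ into systems with nondegenerate linear parts.

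First we work at one point $x_i$, with $z=z_i$ and $k=k_i\geq1$. Let $\mathcal H$ be the Banach algebra of continuous functions on a small closed disc that are holomorphic inside. Put
\[
\cR=\mathcal H\oplus\mathcal H\eta,\qquad\eta^2=z^2u,\qquad D=z\eta\frac d{dz},
\]
and let $s=\pm t\theta_i/2$, so that $\eta^2=s^2$ at $z=0$. Near $\cY$ the element
\[
f=\hat b+\hat a\eta,\qquad\hat b=z^k\Psi,\quad\hat a=z^{k-1}\Phi,
\]
is close to $z^k$. What follows applies to any $f$ that is holomorphic on a slightly larger disc and close to $z^k$. Its norm $\mathcal N=\hat b^2-\hat a^2\eta^2$ has exactly $2k$ zeros in the disc.

The elements $z^l,z^l\eta$ with $l<k$ span a complement of $f\cR$, and those with $l\leq k$ span a complement of $zf\cR$. Indeed, this holds for $f=z^k$, and invertibility of an operator is an open condition. So we can write
\[
Df-k(\eta+s)f\equiv\sum_{l=0}^k(\rho_l+\sigma_l\eta)z^l\pmod{zf\cR},
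\]
with $\rho_l,\sigma_l$ holomorphic in all parameters. Consider the $2k$ equations
\begin{equation}\label{Ek}
\sigma_0=\dots=\sigma_{k-1}=\rho_1=\dots=\rho_k=0.
\end{equation}

\begin{lemma}\label{lem-Ek}
The following hold.
\begin{itemize}
\item[(1)] The system (\ref{Ek}) is equivalent to $Df-k(\eta+s)f\in zf\cR$.
\item[(2)] For $s\neq0$, it defines the same analytic space as the condition that $f$ vanishes to order $2k$ at $(z,\eta)=(0,s)$.
\item[(3)] For $s=0$, it holds whenever $z^{2k}\mid\mathcal N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Setting $z=0$ gives $\rho_0=s\sigma_0$. So, modulo the ideal of (\ref{Ek}),
\[
Df-k(\eta+s)f=zf\,(h_1+h_2\eta)+\sigma_kz^k\eta,\qquad h_1,h_2\in\mathcal H.
\]
Multiply by $(\hat b-\hat a\eta)/(z\mathcal N)$ and take the coefficient of $\eta$:
\[
\frac{\mathcal N'}{2\mathcal N}-\frac kz=h_2+\sigma_k\frac{z^{k-1}\hat b}{\mathcal N}.
\]
Integrate over the boundary circle. The left side and $h_2$ give $0$, and the last fraction gives a number close to $2\pi i$. So $\sigma_k$ lies in the ideal.

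(2) On the branch through $(0,s)$, the relation in (1) reads $zf'=(2k+O(z))f$. This puts the first $2k$ Taylor coefficients of $f$ in the ideal. These coefficients are independent linear functions of $f$, so the converse may be checked pointwise. If they vanish, then $\mathcal N$ is $z^{2k}$ times a unit, and $f$ has order $2k$ at $(0,s)$ and order $0$ at $(0,-s)$. So $Df/f\in\cR$, with values $2ks$ and $0$ at these points. These are the values of $k(\eta+s)$.

(3) Apply Lemma \ref{lem-local} to $z\hat a/\sqrt{\mathcal N}$ and $\hat b/\sqrt{\mathcal N}$, and put $g=0$ if $\hat a=0$. Then
\[
\frac{Df}f=\frac{z\mathcal N'}{2\mathcal N}\,\eta+\frac{z^2g}2\in k\eta+z\cR.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-III}]
Write $b=\sqrt V+\beta$ with $\deg\beta<\ell$. This identifies a neighbourhood of $\cY$ with the total space $W$ of $\cO^\ell\oplus\cO(-1)^{\ell-d}$. Allowing $\deg a<\ell$ embeds $W$ in the total space $\tilde W$ of $\cO^\ell\oplus\cO(-1)^\ell$. In $\tilde W$, the polynomials $\beta$ and $a$ are freely determined by their classes modulo the $z_i^{k_i}$. We work in a small neighbourhood of the zero section $\cY$.

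For each $p$ we define a system $S_p$ of $2\ell$ equations on $\tilde W$. Let $w=w(p)$ and $e_i=k_i-w_i/2$. At $x_i$ we require that the first $e_i$ Taylor coefficients of $\hat a$ and of $\hat b$ vanish. If $w_i\neq0$, we also impose (\ref{Ek}) on the quotient of $f$ under division by $z_i^{e_i}$, with $k=w_i/2$ and $s=\operatorname{sgn}(v_i-2p_i)\,t\theta_i/2$. Under rescaling of $(t,\gamma)$, the quantities $\hat b$ and $\sigma_l$ have degree $0$, $\hat a$ has degree $-1$, and $\rho_l$ has degree $1$. So $S_p$ is a section of
\begin{equation}\label{bundle}
\cO^\ell\oplus\cO(-1)^{\ell-\ell_w}\oplus\cO(1)^{\ell_w}.
\end{equation}

\textbf{Step 1.} We linearize $S_p$ at a point of $\cY_\infty:=\cY\cap\{t=0\}$.

There $u=q=Q/\Pi^2$ with $Q\in L$, and $u$ depends on $t$ only through $t^2$. The part of $Df-k(\eta+s)f$ that is linear in $(t,\beta,a)$ is
\[
(z\hat b'-k\hat b)\,\eta+z^{k+2}(q\Phi'+\tfrac12q'\Phi)-ksz^k.
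\]
Put $\psi=q\Phi$, so that $2q\Phi'+q'\Phi=2\psi'-(q'/q)\psi$. It follows that a vector $(t,\beta,a)$ in the kernel of the linearization satisfies $\beta=0$ and
\begin{equation}\label{lin}
2\psi'-(q'/q)\psi=\tfrac12(v_i-2p_i)\theta_i\,t\,z_i^{-2}+O(z_i^{-1})\quad\text{for all }i.
\end{equation}
If $w_i=0$, this holds because $\Phi=O(z_i)$.

\textbf{Step 2.} We show that in $\tilde W$ the systems (\ref{S}) and $S_p$ define spaces of pure dimension $d$, and that the cycle of (\ref{S}) is $\sum_p\binom vp[S_p]$.

Every component has dimension at least $d$. On $t=0$ all these zero sets lie in that of $S_0$, by Lemma \ref{lem-Ek}-(1),(3) and $Dz^e=e\eta z^e$. The normal cone of $\cY_\infty$ in $\{S_0=0,\ t=0\}$ lies in the kernel of Step 1 with $t=0$. Let $r_i=\ord_{x_i}Q$. By Lemma \ref{lem-psi}, a vector of this kernel has $\psi$ holomorphic at each $x_i$, that is, $\ord_{x_i}a\geq k_i+1-r_i$. So the kernel has dimension at most $\sum(r_i-1)$. The points of $\cY_\infty$ with given $r_i$ form a set of dimension $d-1-\sum(r_i-1)$. Hence the normal cone, and therefore $\{S_0=0,\ t=0\}$, has dimension at most $d-1$. So no component of our spaces lies in $t=0$.

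On $t\neq0$, the system $S_p$ is equivalent to (\ref{fpm}) by Lemma \ref{lem-Ek}-(2), and the zero set of (\ref{S}) is the disjoint union of those of the $S_p$. Two solutions of $S_p$ over the same point of $\CP^d$ generate the same ideal $f\cR$ at each $x_i$. The pairs $(\beta,a)$ of degree less than $\ell$ form a complement to the direct sum of these ideals, since this is true on $\cY$. So the two solutions are equal, and the dimension is $d$. The multiplicity $\binom vp$ is obtained on each fibre as in Lemma \ref{lem-I}.

\textbf{Step 3.} We compute the contribution.

By Step 2 and Theorem 2.B, the pull-back of the Thom class by (\ref{S}) is the sum of the pull-backs by the $S_p$ with coefficients $\binom vp$. Restrict this identity to $W$, where all the zeros lie in $\cY$. It remains to show that $S_p|_W$ contributes $E(w)$. Let $X$ denote the hyperplane class.

If $w=0$, then $S_p$ says that $\sqrt V$ divides $\beta$ and $a$. The zero scheme is $\cY$, and the cokernel has Chern class $(1-X)^d$. The contribution is $(-1)^d$.

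If $w\neq0$, the zero set is $\cY_\infty$, because $\rho_k=-ks$ for $f=z^k$. On $W$ we have $\deg a\leq m$, so $\psi\,dz$ is holomorphic off the $x_i$. By (\ref{lin}), Lemma \ref{lem-psi} and the genericity of $\theta$, the normal derivative is injective. The normal bundle is $\cO(1)\oplus\cO^\ell\oplus\cO(-1)^{\ell-d}$. By (\ref{bundle}) the contribution is
\[
[X^{d-1}]\frac{(1+X)^{\ell_w}(1-X)^{\ell-\ell_w}}{(1+X)(1-X)^{\ell-d}}=E(w).\qedhere
\]
\end{proof}

\subsection{The count}

\begin{proof}[Proof of Theorem \ref{thm-count}]
The product $C_w(X)=\prod_iT_{w_i}(\sqrt{1+X})$ is a polynomial of degree $\ell_w$. Put $M(w)=[X^d]\,C_w(X)/(1+X)$. Since $\sum_p\binom kpT_{|k-2p|}(y)=(2y)^k$, we have
\[
\sum_p\binom vpM(w(p))=4^\ell[X^d](1+X)^{\ell-1}=4^\ell\binom{\ell-1}d.
\]
Let $\Theta(w)=2^dN^*(w)+2^{d-1}K(w)+E(w)-M(w)$. By (\ref{total}), Theorem 2.B and Lemmas \ref{lem-I}--\ref{lem-III},
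\begin{equation}\label{rec}
\sum_p\binom vp\Theta(w(p))=0.
\end{equation}
Suppose $m_w<0$, that is, $\ell_w\leq d$. Then $N^*(w)=K(w)=0$ and
\[
M(w)=(-1)^dC_w(-1)=\delta(w)(-1)^{d-\ell_w}=E(w),
\]
so $\Theta(w)=0$. In (\ref{rec}) each $w(p)$ either equals $v$ or has a smaller sum. By induction on $\ell$ we get $\Theta(v)=0$, which is (\ref{N}).
\end{proof}

\begin{proposition}\label{prop-red}
For generic $x$ and $\theta$, the scheme $Z_v(\theta,0)$ is reduced.
\end{proposition}

\begin{proof}
First we show that $a$ and $Q$ have no common zero. Let $n'$ be the number of $i$ with $v_i=0$. The covering $R=\Psi^2/\Delta$ has a pole at every other $x_i$, and $R'=\Phi\Psi g/\Delta$. Its critical points not lying over $0,1,\infty$ are zeros of the nonzero form $g\Pi^2/\prod_{v_i=0}z_i$, of degree $2n-4-n'$. By (\ref{gXi}), a common zero of $a$ and $Q$ is a zero of this form lying over $1$. In that case $R$ has at most $2n-5-n'$ critical values besides $0,1,\infty$. So, modulo M\"obius maps, $(R,x)$ depends on at most $2n-5$ parameters. It determines $[\theta]\in\CP^{n-1}$ up to finitely many choices, because $Qa^2=\Delta V(R-1)$. As $(x,[\theta])$ has $2n-4$ parameters, this case does not occur generically.

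The forms $a$ and $b$ are also coprime, by (\ref{Pell}) and Lemma \ref{lem-g}. So the differential
\[
(\dot a,\dot b,\dot Q)\mapsto2b\dot b-a(a\dot Q+2Q\dot a)
\]
maps onto the forms of degree $2\ell$. Hence $\{(a,b,Q):b^2-Qa^2=V\}$ is smooth of dimension $n$ at our points. Since $f_-$ is a unit at each $x_i$ with $v_i\geq1$, the scheme $Z_v(\theta,0)$ is locally a fibre of the map $(Q(x_1),\dots,Q(x_n))$ on this variety. By Sard's theorem it is reduced for generic $\theta$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\cU$ from Lemma \ref{lem-U}. By Lemma \ref{lem-T}-(3), the coincidences are the points of $Z_v(\theta,1)$. If $m<0$, this scheme is empty by Lemma \ref{lem-g}, and $N(v)=0$ by the computation following (\ref{rec}). If $m\geq0$, its length is $N(v)$ by Proposition \ref{prop-flat} and Theorem \ref{thm-count}. The set of points of $\cP_0$ with reduced fibre is Zariski open and invariant under (\ref{scale}). For generic $x$ it is nonempty by Proposition \ref{prop-red}, so it contains $(\theta,1)$ for generic $\theta$.
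\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) This follows from Lemma \ref{lem-T}-(1), since $Z_v$ is empty when $v\neq0$ and $m<0$.

(2) Here $a$ is a nonzero constant, so the form $(\Psi/\Phi)\,dz$ has poles only at the $x_i$. By (\ref{res}) and the residue theorem, $\sum(2\theta_i+v_i)=0$. This means $\sum\theta_i=2-n$.

(3) Now $m\geq1$, or $m=0$ and some $v_i=0$. We look for a solution of the form $a=\prod_{j=1}^m(z-\zeta_j)$, $\Xi=-\alpha\Phi$ and
\[
u=\alpha'+\alpha^2+\frac c{\Phi^2},\qquad\alpha=\sum_{i=1}^n\frac{\lambda_i}{z-x_i}+\sum_{j=1}^m\frac{\nu_j}{z-\zeta_j},
\]
where the points $\zeta_j,x_i$ are all distinct. Let $A_j$ and $C_i$ be the coefficients of the double poles of $\Phi^{-2}$ at $\zeta_j$ and $x_i$. Thus $C_i\neq0$ exactly when $v_i=0$. Expanding at $\zeta_j$, $x_i$ and $\infty$, we see that $u\in\cE(\theta)$ provided that
\begin{gather}
\nu_j(1-\nu_j)=cA_j,\qquad\lambda_i^2-\lambda_i+cC_i=\tfrac14(\theta_i^2-1),\label{B1}\\
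\sum_i\frac{2\lambda_i+(1-\nu_j)(v_i-2)}{\zeta_j-x_i}=2\sum_{k\neq j}\frac{1-\nu_j-\nu_k}{\zeta_j-\zeta_k},\label{B2}\\
\sum_i\lambda_i+\sum_j\nu_j=1.\label{B3}
\end{gather}
For small $c$ we take the solutions
\[
\nu_j=cA_j+O(c^2),\qquad\lambda_i=\tfrac12(1+\theta_i)-cC_i/\theta_i+O(c^2)
\]
of (\ref{B1}). If $v_i\geq1$, then $\lambda_i=\frac12(1+\theta_i)$ exactly and $\Phi^{-2}=O(z_i^{v_i-2})$. So $\alpha=P_i+O(z_i^{v_i-1})$ and (\ref{Z}) holds. By (\ref{B3}), $b=a\Pi\,(\frac{\Phi'}{2\Phi}-\alpha)$ is a polynomial of degree at most $\ell$. By (\ref{DG}) with $P=\alpha$, we have $\Delta=-c$. Thus any solution with $c\neq0$ gives a coincidence.

For $c=0$, (\ref{B3}) says $\sum\theta_i=2-n$, and (\ref{B2}) becomes
\begin{equation}\label{B0}
\sum_i\frac{\theta_i+v_i-1}{\zeta_j-x_i}=2\sum_{k\neq j}\frac1{\zeta_j-\zeta_k},\qquad1\leq j\leq m.
\end{equation}
We claim that for some $\theta^*\in(\C\setminus\Z)^n$ with $\sum\theta_i^*=2-n$, this system has a nondegenerate solution with
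\begin{equation}\label{trans}
\sum_jA_j-\sum_iC_i/\theta_i^*\neq0.
\end{equation}

For $m=0$ this is clear, as the $C_i$ are constants that are not all zero. Let $m\geq1$. Choose $\theta^0$ with nonzero entries and sum $0$, such that $\sum\theta_i^0/(z-x_i)$ has a zero $\zeta_0\in\C$ with derivative $2$. Take $\theta^*=\Lambda\theta^0+\theta^1$, where $\theta^1$ is fixed with sum $2-n$ and $\Lambda>0$ is large and generic. Put $\zeta_j=\zeta_0+\xi_j/\sqrt\Lambda$. As $\Lambda\to\infty$, (\ref{B0}) divided by $2\sqrt\Lambda$ tends to Stieltjes' system
\[
\xi_j=\sum_{k\neq j}\frac1{\xi_j-\xi_k}.
\]
It is solved by the zeros of the Hermite polynomial \cite[\S6.7]{Szego}. This solution is real, and it is nondegenerate because $\frac12\sum\xi_j^2-\sum_{j<k}\log|\xi_j-\xi_k|$ has positive definite Hessian. So it persists for large $\Lambda$. Moreover,
\[
\sum_jA_j\sim\Lambda^{m-1}\frac{V(\zeta_0)}{\Pi(\zeta_0)^2}\sum_j\prod_{k\neq j}(\xi_j-\xi_k)^{-2},
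\]
where the last sum is positive, while $\sum C_i/\theta_i^*=O(\Lambda^{-1})$. This proves the claim.

By the implicit function theorem, (\ref{B2}) determines the $\zeta_j$ as holomorphic functions of $(\theta,c)$ near $(\theta^*,0)$. By (\ref{trans}), equation (\ref{B3}) then determines $c$ as a function of $\theta$, and $c\neq0$ when $\sum\theta_i\neq2-n$. So the set of $\theta$ for which $Z_v(\theta,1)$ has a point with $\Delta\neq0$ has nonempty interior. Being constructible, it contains a dense Zariski open set.
\end{proof}

\begin{remark}\label{rmk-E}
Let $v=(2,2,0,0)$, so that $N(v)=1$ and we may take $\Phi=z_3z_4$. Condition (E) fails when $\theta_1+\theta_2=-2$. In that case the residues of $\Psi/\Phi$ at $x_3$ and $x_4$ are opposite, by (\ref{res}). Evaluating $\Delta$ at $x_3$ and $x_4$ then gives $\theta_3^2=\theta_4^2$. So at a generic point of this hyperplane there is no coincidence.
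\end{remark}

\section{Applications}\label{sec-app}

In this section we prove Theorem \ref{thm3}. The exponents of (\ref{H}) need not satisfy (R), so we first change them by Takemura's generalized Darboux transformation.

\medskip
\noindent\textbf{Theorem 6.A.} \cite[Section 3]{Takemura} \emph{Let $\alpha_k\in\{-n_k,n_k+1\}$ and suppose $e=-\frac12\sum\alpha_k\in\Z_{\geq0}$. There is a monic differential operator of order $e+1$ with elliptic coefficients which, for every $B$, maps the solutions of (\ref{H}) to solutions of the same equation with $n_k$ replaced by $\alpha_k+e$.}
\medskip

\begin{proof}[Proof of Theorem \ref{thm3}]
Call $\theta\in(\frac12+\Z)^4$ \emph{admissible} if its entries are congruent modulo $2$. We attach to it equation (\ref{H}) with $n_k=|\theta_k|-\frac12$. The vector in (\ref{mu}) is admissible. Take $\wp(z)$ as the variable and $\wp'(z)^{1/2}y$ as the unknown. Up to a M\"obius map, this identifies the family (\ref{H}), $B\in\C$, with $\cE(\theta)$.

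A loop around a singular point acts by the reflection of $z$ in a half period, times a scalar that does not depend on the equation. These reflections generate the same group as the translations and $\iota:y(z)\mapsto y(-z)$. If $\theta,\theta'$ are admissible, the entries of $v=\theta'-\theta$ are all even or all odd. So an intertwiner is a linear map that commutes with the translations, and that commutes with $\iota$ if $v$ is even and anticommutes with $\iota$ if $v$ is odd.

\textbf{Step 1.} We show that two equations with the same global monodromy data have a nonzero intertwiner.

If $N_1,N_2$ were both scalar, $\iota$ would be an intertwiner of type $0$, hence a constant by Lemma \ref{lem-T}-(1). This is false, as there are both even and odd solutions. So $J=N_j-N_j^{-1}\neq0$ for some $j$, and $\iota J=-J\iota$.

Let $T_0$ be an isomorphism commuting with the translations. One of the maps $T=T_0\pm\iota T_0\iota$ has $TJ\neq0$. Of the two nonzero maps $T$ and $TJ$, one commutes with $\iota$ and the other anticommutes with it. This proves the claim. Taking $v=0$ and using Lemma \ref{lem-T}-(1), we recover the first assertion of Theorem 1.A.

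\textbf{Step 2.} We show that reflecting $\theta$ in the hyperplane $\varepsilon^j\cdot\theta=0$ preserves the global monodromy data for every $B$.

We may assume $\varepsilon^j\cdot\theta\neq0$. Choose $\varepsilon=\pm\varepsilon^j$ with $\varepsilon\cdot\theta=-2(e+1)<0$, and apply Theorem 6.A with $\alpha_k=\frac12+\varepsilon_k\theta_k$. It replaces $\theta$ by $\theta+(e+1)\varepsilon$, which is the reflected vector and is admissible. The operator has finite-dimensional kernel, so it preserves the data for all but finitely many $B$.

The trace-free parts $N_1^0,N_2^0$ of $N_1,N_2$ commute and are not both zero. So they are proportional, with a well-defined ratio in $\CP^1$. This ratio and the two traces determine the conjugacy class of $(N_1,N_2)$, because nonzero trace-free matrices with equal determinants are conjugate. All three are continuous in $B$. Hence the data agree for all $B$.

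\textbf{Step 3.} We apply Theorem \ref{thm2}.

The vectors $\frac12\varepsilon^j$ are orthonormal. By Step 2 we may assume
\[
\theta=\tfrac12\sum_j\mu_j(\bn)\varepsilon^j,\qquad\theta'=\tfrac12\sum_j\mu_j(\bn')\varepsilon^j.
\]
Then $\|v\|=\|\mu(\bn)-\mu(\bn')\|$. Conditions (R) and (E) are unchanged under $(\theta_i,v_i)\mapsto(-\theta_i,-v_i)$, so the signs of the $v_i$ do not matter.

For admissible $\theta$, the number $\varepsilon\cdot\theta$ is even only if $\varepsilon=\pm\varepsilon^j$ for some $j$. In that case $\varepsilon\cdot\theta$ and $\varepsilon\cdot\theta'$ do not have opposite signs. So (R) holds. Condition (E) says $\|\theta\|\neq\|\theta'\|$. This is our hypothesis, because $\|\theta\|^2=\sum n_k(n_k+1)+1$.

By Step 1 and Lemma \ref{lem-T}-(1),(3), every pair $(B,B')$ with the same global monodromy data is a coincidence of type $v$. The converse is clear. For $n=4$ and entries of equal parity, (\ref{N}) gives
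\[
N(v)=\tfrac12\big(\tfrac12\|v\|^2-1\big)-\tfrac12=\tfrac14\|v\|^2-1.
\]
Together with Step 1, this also proves the assertion on injectivity.

Finally, $\mu(n_0,0,0,0)$ equals $\frac12(n_0+2,n_0,n_0,n_0)$ for even $n_0$, and it equals $\frac12(n_0-1,n_0+1,n_0+1,n_0+1)$ for odd $n_0$. So for Lam\'e indices differing by $k$, we have $\|v\|^2=k^2$ if $k$ is even and $\|v\|^2=k^2+3$ if $k$ is odd.
\end{proof}

\begin{remark}\label{rmk-GLE}
The remaining part of \cite[Theorem 1.3]{CKL3} concerns even potentials with a fixed $\bn$ and two further apparent singularities $\pm p$ of exponents $-\frac12,\frac32$. It says that the global monodromy data determines the equation. The same determinant gives a short proof.

The functions $Y=(\wp(z)-\wp(p))^{1/2}y$ are meromorphic, with poles only at the half periods, and $N_1,N_2$ are not both scalar \cite[Section 2]{CKL3}. For two such equations with the same data, Step 1 gives a map $T\neq0$ on the functions $Y$ that commutes with the translations and with $\iota$. Use a basis of even and odd functions at each half period. Then the elliptic function $Y_1\,TY_2-Y_2\,TY_1$ has at most a simple pole at $0$ and vanishes at the other three half periods. So it is zero, and $T$ is multiplication by a function. The two equations therefore have the same ratios of solutions, and they coincide.
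\end{remark}

\end{document}
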